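\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Kissing numbers from random even lattices]%
{New lower bounds for kissing numbers\\ from random even lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the kissing number in dimension $n$ is at least
$8n^{3/2}(2/\sqrt3)^n$ for every $n\ge1000$, and that $8$ may be replaced by $12$
for $n\ge10^5$. A version with a smaller constant holds from dimension $160$ on.
The bounds contain no error term. For $1000\le n\le10^9$ they exceed even the main
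term of the asymptotic bound of Campos, Jenssen, Michelen and Sahasrabudhe, although
that bound is stronger as $n\to\infty$. The configurations are independent sets in a
graph on one shell of a random even lattice. Inner products in the shell are
integers, so no pair of vectors can violate the kissing condition by a very small
amount. This makes violations several hundred times rarer than for random points
of a sphere. Siegel's mass formula counts the edges and triangles of the graph, and
Shearer's theorem supplies the independent set.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{kissing configuration} in $\R^n$ is a set of vectors of equal length with
mutual angles at least $60^\circ$, and the kissing number $k(n)$ is the greatest size
of such a set. In low dimensions the best known configurations are built from special
lattices and codes \cite{ConwaySloane}. Examples are the configurations of Cohn and Li
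\cite{CohnLi} in dimensions $17$ to $21$, that of Ho \cite{Ho} in dimension $19$, and
those of Edel, Rains and Sloane \cite{ERS} in dimensions $32$ to $128$.

In high dimensions the best bounds have used no arithmetic structure. The covering
argument of Chabauty, Shannon and Wyner \cite{Chabauty,Shannon,Wyner} gives
\begin{equation}\label{eq:csw}
  k(n)\ge(1+o(1))\sqrt{3\pi n/8}\,\bigl(2/\sqrt3\bigr)^n.
\end{equation}
Later bounds have the form $k(n)\ge(1+o(1))\,c\,n^{3/2}(2/\sqrt3)^n$. Jenssen, Joos
and Perkins \cite{JJP} obtained $c=0.0639\ldots$, and Gil Fern\'andez, Kim, Liu and
Pikhurko \cite{FKLP} obtained $c=0.220\ldots$. Campos, Jenssen, Michelen and
Sahasrabudhe \cite{CJMS} replaced the constant by
$\sqrt{3\pi/32}\,\log n=(0.542\ldots)\log n$. All three papers choose points at random
from the whole sphere.

We choose the points from a shell of a random even lattice instead, with the following
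result.

\begin{theorem}\label{thm:main}
We have
\[
  k(n)\ge c\,n^{3/2}\Bigl(\frac2{\sqrt3}\Bigr)^{n}
\]
with $c=1.5$ for all $n\ge160$, with $c=8$ for all $n\ge1000$, and with $c=12$ for all
$n\ge10^5$.
\end{theorem}

For $n\ge1000$ this is more than $125$ times the main term of \cite{JJP} and more than
$36$ times that of \cite{FKLP}. It exceeds the main term of \cite{CJMS} for every $n$
with $1000\le n\le10^9$, and to our knowledge it improves the best published bound in
each of these dimensions. The theorem falls short of an asymptotic improvement: it
leaves the exponential rate unchanged, and \cite{CJMS} is stronger for sufficiently
large $n$. Sharper values in some individual dimensions, such as
$k(256)\ge2.8\cdot10^{20}$, appear in Table~\ref{tab:values}.

The construction has four steps.
\begin{enumerate}
\item We draw an even lattice $L$ of determinant at most $8$ at random from its genus,
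and let $X$ be the set of its vectors of squared length $m$. Here $m$ is an even integer
of size roughly $n/12$.
\item We join two vectors of $X$ when their angle is less than $60^\circ$. By
integrality, their inner product is then at least $m/2+1$.
\item Siegel's formula gives the mean numbers of vertices, edges and triangles of this
graph. The arithmetic factor in the formula is exponentially close to $1$.
\item After random sampling and a few deletions the graph has no triangles, but its
average degree may still be exponentially large. Shearer's theorem then gives an
independent set, which is the required configuration.
\end{enumerate}

The gain is made in the second step. Suppose that two random unit vectors have inner
product greater than $1/2$. Then the excess is usually of order $1/n$, because the
density of the inner product at $1/2+u$ decays like $e^{-2nu/3}$. In the shell $X$ the
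excess is at least $1/m\approx12/n$. The probability of a conflict is therefore
multiplied by about $xe^{-x}$, where $x=2n/(3m)\approx8$. Pairs at exactly $60^\circ$
are much more common than conflicts, and they cost nothing.

The tools are not new. Averaging over a genus to obtain a good packing is the idea of
the Conway--Thompson theorem \cite[Ch.~II]{MH}. Independent sets in graphs with few
triangles were used for codes by Jiang and Vardy \cite{JV} and for sphere packings by
Krivelevich, Litsyn and Vardy \cite{KLV}. The sampling step goes back to Ajtai,
Koml\'os and Szemer\'edi \cite{AKS}. Our starting point was Ho's use of a nonlinear
independent set inside a linear code \cite{Ho}. The closest constructions we know are
those of Yang et al.\ \cite{Yang} and Lin \cite{Lin}, who use independent sets in the
second shell of the Leech lattice as part of a configuration in dimension $38$.
Laarhoven \cite{Laarhoven} studies thin shells of Haar-random lattices, whose inner
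products are not integral.

\section{The ambient lattices}

Throughout, $n\ge160$, logarithms are natural, and
\[
  \varepsilon\coloneqq2^{11-n/2},\qquad \kappa\coloneqq\sqrt{n/(2\pi)}.
\]
Write $n=8\ell+j$ with $0\le j\le7$, and let
\[
  L_0\coloneqq E_8^{\,\ell}\oplus A_j,
\]
omitting the last summand if $j=0$. This is an even lattice of rank $n$ and determinant
$\delta=j+1\le8$. Let $L$ be a random lattice in the genus of $L_0$, each isometry class
having probability proportional to $1/|\operatorname{Aut}L|$. Every such $L$ is even.

Let $r\le3$, and let $S$ be a positive definite symmetric $r\times r$ integer matrix
with even diagonal. Let $R(S)$ be the expected number of tuples
$(x_1,\dots,x_r)\in L^r$ with Gram matrix $S$. Siegel's theorem \cite{Siegel} (see also
\cite[Ch.~6]{Kitaoka}) states that
\begin{equation}\label{eq:siegel}
  R(S)=\Sing(S)\,2^r\delta^{-r/2}(\det S)^{(n-r-1)/2}
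  \prod_{i=0}^{r-1}\frac{\pi^{(n-i)/2}}{\Gamma((n-i)/2)}.
\end{equation}
The factor $\Sing(S)$ is defined as follows. Put $Q(x)=\ip xx/2$, and let $P_q(S)$ be
the probability that independent uniform elements $x_1,\dots,x_r$ of $L_0/qL_0$ satisfy
\[
  Q(x_i)\equiv S_{ii}/2,\qquad \ip{x_i}{x_{i'}}\equiv S_{ii'}\pmod q
\]
for all $i$ and all $i'>i$. Then $\Sing(S)$ is the limit of $q^{r(r+1)/2}P_q(S)$ as $q$
runs through the factorials. Siegel imposes the diagonal congruences on
$\ip{x_i}{x_i}$ rather than on $Q(x_i)$, which accounts for the factor $2^r$ in
\eqref{eq:siegel}.

\begin{lemma}\label{lem:singular}
We have $|\Sing(S)-1|\le\varepsilon$.
\end{lemma}

\begin{proof}
Write $e(z)=\exp(2\pi\sqrt{-1}\,z)$. By orthogonality of characters,
\[
  q^{r(r+1)/2}P_q(S)=\sum_T G(T)\,e\bigl(-\tfrac12\operatorname{tr}(TS)\bigr).
\]
Here $T$ runs over the symmetric $r\times r$ matrices with entries in $q^{-1}\Z/\Z$, and
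$G(T)$ is the mean over $(L_0/qL_0)^r$ of
\[
  e\Bigl(\sum_iT_{ii}Q(x_i)+\sum_{i<i'}T_{ii'}\ip{x_i}{x_{i'}}\Bigr).
\]
This mean is multiplicative over orthogonal sums, and the summand $A_j$ contributes a
factor of absolute value at most $1$.

Over every ring $\Z_p$, including $\Z_2$, the lattice $E_8$ is a sum of four hyperbolic
planes, each with quadratic form $uv$. For one hyperbolic plane, write $x_i=(u_i,v_i)$.
The argument of $e$ becomes $u^{\mathsf T}Tv$. Averaging first over $u$ shows that the
mean is the probability that $Tv=0$ in $(\Q/\Z)^r$. This is $1/b(T)$, where $b(T)$ is the
order of the subgroup generated by the columns of $T$. Hence
$|G(T)|\le b(T)^{-4\ell}$.

The term $T=0$ equals $1$. If $b(T)=b$, then $bT=0$, so there are at most
$b^{r(r+1)/2}\le b^6$ such matrices. The terms with $T\ne0$ therefore have total absolute
value at most
\[
  \sum_{b\ge2}b^{6-4\ell}\le2^{7-4\ell}\le\varepsilon,
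\]
because $4\ell\ge(n-7)/2$. This holds for every $q$, and so in the limit.
\end{proof}

Fix an even integer $m$ with $4\le m\le n/8$, and define
\begin{equation}\label{eq:nu}
  X\coloneqq\{x\in L:\ip xx=m\},\qquad
  \nu\coloneqq\frac{2\pi^{n/2}m^{n/2-1}}{\sqrt\delta\,\Gamma(n/2)}.
\end{equation}

\begin{proposition}\label{prop:counts}
We have $\E|X|\ge(1-\varepsilon)\nu$. If all diagonal entries of $S$ equal $m$, then
\begin{align*}
  R(S)&\le(1+\varepsilon)\,\nu^2\,(\kappa/m)\,\det(S/m)^{(n-3)/2}
     &&\text{for }r=2,\\
  R(S)&\le(1+\varepsilon)\,\nu^3\,(\kappa/m)^3\det(S/m)^{(n-4)/2}
     &&\text{for }r=3.
\end{align*}
\end{proposition}

\begin{proof}
Put $\kappa_d=\Gamma(d/2)/\bigl(\sqrt\pi\,\Gamma((d-1)/2)\bigr)$. For $r=1,2,3$, formula
\eqref{eq:siegel} shows that $R(S)/\Sing(S)$ equals
\[
  \nu,\qquad
  \nu^2\,\frac{\kappa_n}{m}\det(S/m)^{(n-3)/2},\qquad
  \nu^3\,\frac{\kappa_n^2\kappa_{n-1}}{m^3}\det(S/m)^{(n-4)/2},
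\]
respectively. The inequality $\Gamma(z+\frac12)\le\sqrt z\,\Gamma(z)$ gives
$\kappa_n,\kappa_{n-1}\le\kappa$. Now apply Lemma~\ref{lem:singular}.
\end{proof}

\section{The forbidden inner products and the conflict graph}

The \emph{conflict graph} $\mathcal G$ has vertex set $X$, and distinct $x,y$ are adjacent
when $\ip xy>m/2$. Its independent sets are kissing configurations. Since $m/2$ and
$\ip xy$ are integers, adjacent vectors satisfy
\[
  \frac{\ip xy}{m}\ge s\coloneqq\frac12+\frac1m.
\]
Call an edge \emph{short} if its two vectors make an angle of less than $30^\circ$. Call
a triangle \emph{nondegenerate} if its three vectors are linearly independent. Formula
\eqref{eq:siegel} counts only the nondegenerate triangles, and the next lemma deals with
the others.

\begin{lemma}\label{lem:degenerate}
Every degenerate triangle of $\mathcal G$ contains a short edge.
\end{lemma}

\begin{proof}
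The three vectors lie on a circle centred at the origin. Their mutual angles are less
than $60^\circ$, so they lie on an arc of less than $60^\circ$. The middle vector is at
an angle of less than $30^\circ$ from one of the other two.
\end{proof}

\begin{proposition}\label{prop:graph}
Define
\begin{align*}
  A_0&\coloneqq1.01\,(\kappa/m)\,(1-s^2)^{(n-3)/2},\\
  B_0&\coloneqq1.07\,(\kappa/m)^3\bigl((1-s)^2(1+2s)\bigr)^{(n-4)/2},\\
  C&\coloneqq\kappa\,2^{3-n}.
\end{align*}
In expectation, the graph $\mathcal G$ has
\begin{enumerate}
\item at most $\nu^2A_0/2$ edges;
\item at most $\nu^3B_0/6$ nondegenerate triangles;
\item at most $\nu^2C/2$ short edges.
\end{enumerate}
\end{proposition}

\begin{proof}
Adjacent vectors are linearly independent. By Proposition~\ref{prop:counts}, the expected
number of ordered adjacent pairs is at most
\begin{equation}\label{eq:edges}
  (1+\varepsilon)\,\nu^2\,\frac\kappa m
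  \sum_{a=m/2+1}^{m-1}\Bigl(1-\frac{a^2}{m^2}\Bigr)^{(n-3)/2}.
\end{equation}
The derivative of $\log(1-u^2)$ is at most $-4/3$ on $[1/2,1)$. Since $m\le n/8$ and
$n\ge160$, the ratio of consecutive terms is at most $e^{-2(n-3)/(3m)}\le e^{-5.2}$. As
$(1+\varepsilon)(1-e^{-5.2})^{-1}<1.01$, this proves (1).

For a short edge, $1-a^2/m^2<1/4$. The sum in \eqref{eq:edges} has fewer than $m/2$
terms, and each term coming from short edges is less than $2^{3-n}$. This proves (3).

For (2), let
\[
  g(u_1,u_2,u_3)=1-u_1^2-u_2^2-u_3^2+2u_1u_2u_3
\]
be the determinant of the symmetric matrix with unit diagonal and off-diagonal entries
$u_1,u_2,u_3$. The function $\log g$ is concave on the convex set where this matrix is
positive definite. That set contains $(s,s,s)$, and $g(s,s,s)=(1-s)^2(1+2s)$. Each partial
derivative of $\log g$ at this point is
\[
  -\frac{2s}{(1-s)(1+2s)}\le-1,
\]
since $s\ge1/2$. Comparison with the tangent plane gives
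\[
  g(u_1,u_2,u_3)\le g(s,s,s)\exp\Bigl(-\sum_{i=1}^3(u_i-s)\Bigr)
\]
whenever the matrix is positive definite and all $u_i\ge s$.

For a triangle, each normalized inner product $u_i$ lies in $s+m^{-1}\Z_{\ge0}$. Using
Proposition~\ref{prop:counts} and summing three geometric series, we find that the
expected number of ordered nondegenerate triangles is at most
\[
  (1+\varepsilon)\,\nu^3(\kappa/m)^3\,g(s,s,s)^{(n-4)/2}
  \bigl(1-e^{-(n-4)/(2m)}\bigr)^{-3}.
\]
Finally, $(n-4)/(2m)\ge3.9$ and $(1+\varepsilon)(1-e^{-3.9})^{-3}<1.07$.
\end{proof}

\section{Extracting an independent set}

Shearer \cite{Shearer} proved that a triangle-free graph with $v$ vertices and average
degree $d$ has an independent set of size at least $vf(d)$, where
\[
  f(d)=\frac{d\log d-d+1}{(d-1)^2}=\int_0^1\frac{1-u}{1+(d-1)u}\,du .
\]
The integral defines $f$ for all $d\ge0$ and shows that it is positive, decreasing and
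convex. The first expression gives $f(d)\ge(\log d-1)/d$ for $d\ge3$.

\begin{proposition}\label{prop:independent}
Let $A\ge A_0$, $B\ge B_0$ and $3\le\Delta\le\nu A$. Suppose that
\[
  t\coloneqq\frac{\Delta^2B}{6A^2}+\frac{\Delta C}{2A}+\varepsilon<1.
\]
Then
\[
  k(n)\ge(1-t)^2\,\frac{\log\Delta-1}{A}.
\]
\end{proposition}

\begin{proof}
Put $V=\Delta/A$. Choose $L$ at random, and then keep each vertex of $\mathcal G$
independently with probability $V/\nu\le1$. By Propositions~\ref{prop:counts}
and~\ref{prop:graph}, the induced graph has in expectation at least $(1-\varepsilon)V$
vertices, at most $V^2A/2=V\Delta/2$ edges, at most $V^3B/6$ nondegenerate triangles, and
at most $V^2C/2$ short edges.

Delete one vertex from each nondegenerate triangle and from each short edge. By
Lemma~\ref{lem:degenerate}, the remaining induced graph is triangle-free. If it has $v$
vertices and $w$ edges, then
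\[
  \E v\ge(1-t)V,\qquad \E(2w)\le V\Delta.
\]

Let $d_0=\Delta/(1-t)$, and let $d\mapsto a-bd$ be the tangent line to $f$ at $d_0$. Then
$a,b>0$, and $f(d)\ge a-bd$ for all $d\ge0$. Every independent set of the remaining graph
is a kissing configuration, so Shearer's theorem gives $k(n)\ge av-2bw$ for every outcome.
This is also true when $v=0$. Taking expectations,
\[
  k(n)\ge(1-t)V(a-bd_0)=(1-t)Vf(d_0)
  \ge(1-t)^2\,\frac{V}{\Delta}\,(\log\Delta-1).\qedhere
\]
\end{proof}

\section{Consequence for kissing numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
  \mu\coloneqq\frac{\sqrt2}{2\pi e}=0.082801\ldots,\qquad
  \beta\coloneqq\frac14\log\frac98=0.029445\ldots,
\]
and let $m$ be the least even integer with $m\ge\mu n(500n)^{2/n}$. Then
\[
  \mu\le\frac mn\le u_n\coloneqq\mu(500n)^{2/n}+\frac2n.
\]
The sequence $u_n$ decreases and $u_{160}<1/8$, so $4\le m\le n/8$. Put
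\[
  x\coloneqq\frac{2(n-3)}{3m}<\frac2{3\mu}<8.06.
\]
The tangent lines to $\log(1-u^2)$ and $\log g(u,u,u)$ at $u=1/2$ give
\[
  1-s^2\le\tfrac34e^{-4/(3m)},\qquad (1-s)^2(1+2s)\le\tfrac12e^{-3/m}.
\]
Hence the numbers
\[
  A=1.01\,\frac\kappa m\Bigl(\frac34\Bigr)^{(n-3)/2}e^{-x},\qquad
  B=1.07\Bigl(\frac\kappa m\Bigr)^3\,2^{-(n-4)/2}e^{-3(n-4)/(2m)}
\]
satisfy $A\ge A_0$ and $B\ge B_0$. We apply Proposition~\ref{prop:independent} with these
values and with $\Delta=(9/8)^{n/4}=e^{\beta n}\ge3$.

First we check that $\Delta\le\nu A$. Stirling's formula gives
\[
  \Gamma(n/2)\le1.01\sqrt{4\pi/n}\,\bigl(n/(2e)\bigr)^{n/2}.
\]
Together with \eqref{eq:nu} and $\delta\le8$, this yields
\[
  \nu A\ge\frac{n}{4\pi m^2}\Bigl(\frac43\Bigr)^{3/2}e^{-x}
  \Bigl(\frac{3\pi em}{2n}\Bigr)^{n/2}.
\]
Since $3\pi e\mu/2=(9/8)^{1/2}$, the last factor is at least $500n\Delta$. Since $m\le n/8$
and $x<8.06$, the product of the other factors is greater than $1/(410n)$. Thus
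$\nu A>\Delta$.

Next we bound $t$. The factors exponential in $n$ cancel in its first term, leaving
\[
  \frac{\Delta^2B}{6A^2}
  =\frac{1.07}{6\cdot1.01^2}\cdot\frac{27}{16}\cdot\frac\kappa m\,e^{-(n-12)/(6m)}
  <\frac{0.43}{\sqrt n}.
\]
Here we used $\kappa/m\le1/(\mu\sqrt{2\pi n})<4.82/\sqrt n$ and $(n-12)/(6m)>1.2$. The
second term satisfies
\[
  \frac{\Delta C}{2A}\le4me^x\,2^{-3n/4}\le1600\,n\,2^{-3n/4}.
\]
Both this quantity and $\varepsilon$ are less than $0.01/\sqrt n$ for $n\ge160$. Therefore
$t<1/(2\sqrt n)$.

Finally,
\[
  \frac1A=\frac{\sqrt{2\pi}\,(3/4)^{3/2}}{1.01}\cdot\frac mn\,e^x\cdot
  \sqrt n\,\Bigl(\frac2{\sqrt3}\Bigr)^n,
\]
and the first fraction exceeds $1.61$. The function $u\mapsto ue^{\lambda/u}$ decreases on
$(0,\lambda)$. Taking $\lambda=\frac23(1-3/n)$, we may replace $m/n$ by $u_n$ in a lower
bound for $(m/n)e^x$. Proposition~\ref{prop:independent} now gives
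$k(n)\ge c(n)\,n^{3/2}(2/\sqrt3)^n$, where
\[
  c(n)=1.61\Bigl(1-\frac1{2\sqrt n}\Bigr)^2\Bigl(\beta-\frac1n\Bigr)
  u_n\exp\Bigl(\frac{2(1-3/n)}{3u_n}\Bigr).
\]
The same monotonicity shows that $c(n)$ increases with $n$. From
\[
  u_{160}<0.10786,\qquad u_{1000}<0.08701,\qquad u_{10^5}<0.08286
\]
we obtain $c(160)>1.59$, $c(1000)>8.01$ and $c(10^5)>12.2$.
\end{proof}

In a given dimension one does better by choosing $m$ and $\Delta$ directly.
Table~\ref{tab:values} lists four such choices. In each row $A\ge A_0$, $B\ge B_0$,
$\Delta\le\nu A$ and $t<0.04$.

\begin{table}[ht]
\centering
\small
\caption{Bounds from Proposition~\ref{prop:independent}. The last column is the
approximate value of the covering bound \eqref{eq:csw}.}
\label{tab:values}
\begin{tabular}{@{}rrrrrrll@{}}
\toprule
$n$ & $m$ & $\log\nu>$ & $\log A$ & $\log B$ & $\log\Delta$ & $k(n)\ge$ & Covering\\
\midrule
160 & 16 & 42.0 & $-31.00$ & $-73.5$  & 5  & $1.0\cdot10^{14}$ & $1.4\cdot10^{11}$\\
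192 & 18 & 44.3 & $-36.04$ & $-85.6$  & 6  & $2.0\cdot10^{16}$ & $1.5\cdot10^{13}$\\
256 & 24 & 59.2 & $-45.24$ & $-108.0$ & 8  & $2.8\cdot10^{20}$ & $1.7\cdot10^{17}$\\
512 & 44 & 96.9 & $-82.79$ & $-198.6$ & 14 & $1.1\cdot10^{37}$ & $2.4\cdot10^{33}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Why the gain is limited to a range of dimensions}

The remarks in this section are not used in the proof of Theorem~\ref{thm:main}.

\subsection{Very high dimensions}
A cap of angular radius $60^\circ$ has normalized measure asymptotic to
$\frac{3\kappa}{2n}(3/4)^{(n-3)/2}$. The number $A$ in Section~5 is asymptotic to
$1.01\,xe^{-x}$ times this measure, and $e^x/x\approx390$ for our choice of $m$. A smaller
$m$ would make conflicts rarer still. However, $\nu=(2\pi em/n)^{n/2}$ up to factors
polynomial in $n$, and the method needs $\nu$ to be at least about $(4/3)^{n/2}$. This
forces
\[
  m\ge\Bigl(\frac2{3\pi e}-o(1)\Bigr)n,\qquad\text{that is,}\qquad x\le\pi e+o(1).
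\]
Integrality therefore gains only a bounded factor in this argument. Moreover, when
$m=O(n)$ we have $\log\nu=O(n)$, and hence $\log\Delta=O(n)$. The additional $\log n$ in
\cite{CJMS} comes from a graph whose degree is superexponential in $n$. We do not know how
to obtain the two gains together.

\subsection{Dimensions below 1000}
Special codes are strong in this range. Edel, Rains and Sloane \cite{ERS} obtain about
$8.9\cdot10^{12}$ points in dimension $128$. We know of no published values as large as
those in Table~\ref{tab:values}, but we have not optimized their construction beyond
dimension $128$. We claim no improvement in any dimension $n\le128$.

\subsection{Dimension 19}
The independent set problem that prompted this work has no room left. Ho \cite{Ho} finds
$1280$ words at mutual distance at least $5$ in a punctured Golay code with $4096$ words.
In the coordinates of \cite[Table~1]{Ho}, that code contains the five words
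\[
  \{1,4,7,9\},\quad\{4,8,10,12\},\quad\{7,8,13,18\},\quad
  \{1,10,13,19\},\quad\{9,12,18,19\}.
\]
They sum to zero, and the first four are linearly independent. They therefore generate a
subgroup of order $16$, on each coset of which they define a copy of the Clebsch graph.
The ten non-neighbours of a vertex in that graph form a Petersen graph, whose independence
number is $4$. A code of minimum distance $5$ thus meets each of the $256$ cosets in at
most five words, and $1280$ is optimal.

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{A note on Ramsey numbers},
J. Combin. Theory Ser. A \textbf{29} (1980), 354--360.

\bibitem{CJMS} M.~Campos, M.~Jenssen, M.~Michelen and J.~Sahasrabudhe, \emph{A new lower
bound for sphere packing}, arXiv:2312.10026.

\bibitem{Chabauty} C.~Chabauty, \emph{R\'esultats sur l'empilement de calottes \'egales
sur une p\'erisph\`ere de $\R^n$ et correction \`a un travail ant\'erieur}, C. R. Acad.
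Sci. Paris \textbf{236} (1953), 1462--1464.

\bibitem{CohnLi} H.~Cohn and A.~Li, \emph{Improved kissing numbers in seventeen through
twenty-one dimensions}, arXiv:2411.04916.

\bibitem{ConwaySloane} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices
and Groups}, 3rd ed., Springer, 1999.

\bibitem{ERS} Y.~Edel, E.~M. Rains and N.~J.~A. Sloane, \emph{On kissing numbers in
dimensions 32 to 128}, Electron. J. Combin. \textbf{5} (1998), R22.

\bibitem{FKLP} I.~Gil Fern\'andez, J.~Kim, H.~Liu and O.~Pikhurko, \emph{New lower bounds
on kissing numbers and spherical codes in high dimensions}, arXiv:2111.01255.

\bibitem{Ho} B.~S. Ho, \emph{A new lower bound for the kissing number in 19 dimensions},
arXiv:2603.10425.

\bibitem{JJP} M.~Jenssen, F.~Joos and W.~Perkins, \emph{On kissing numbers and spherical
codes in high dimensions}, Adv. Math. \textbf{335} (2018), 307--321.

\bibitem{JV} T.~Jiang and A.~Vardy, \emph{Asymptotic improvement of the
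Gilbert--Varshamov bound on the size of binary codes}, IEEE Trans. Inform. Theory
\textbf{50} (2004), 1655--1664.

\bibitem{Kitaoka} Y.~Kitaoka, \emph{Arithmetic of Quadratic Forms}, Cambridge University
Press, 1993.

\bibitem{KLV} M.~Krivelevich, S.~Litsyn and A.~Vardy, \emph{A lower bound on the density
of sphere packings via graph theory}, Int. Math. Res. Not. (2004), no.~43, 2271--2279.

\bibitem{Laarhoven} T.~Laarhoven, \emph{Spherical statistics and phase transitions in
high-dimensional lattices}, arXiv:2609.13635.

\bibitem{Lin} Q.~Lin, \emph{New lower bounds for kissing numbers in dimensions 32--35 and
37--39}, arXiv:2611.03682.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{Shannon} C.~E. Shannon, \emph{Probability of error for optimal codes in a
Gaussian channel}, Bell System Tech. J. \textbf{38} (1959), 611--656.

\bibitem{Shearer} J.~B. Shearer, \emph{A note on the independence number of triangle-free
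graphs}, Discrete Math. \textbf{46} (1983), 83--87.

\bibitem{Siegel} C.~L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen
Formen}, Ann. of Math. \textbf{36} (1935), 527--606.

\bibitem{Wyner} A.~D. Wyner, \emph{Capabilities of bounded discrepancy decoding}, Bell
System Tech. J. \textbf{44} (1965), 1061--1122.

\bibitem{Yang} S.~Yang et al., \emph{Large-scale autonomous discovery of kissing number
constructions}, arXiv:2609.35051.

\end{thebibliography}

\end{document}
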